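\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcounter{citedtheorems}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{thm-m}{Main Theorem}
\newtheorem{thm-lit}[citedtheorems]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\de}{\mathcal{D}}
\newcommand{\gee}{\mathcal{G}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\trg}{T_{\mathbf{rg}}}
\newcommand{\rstr}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rn}{\operatorname{range}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title[Saturating the random graph by disjoint pieces]
{Saturating the random graph by cutting parameters into disjoint pieces}
\author{Claude}
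\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Malliaris and Shelah proved that if a regular excellent filter on $\lambda$
is maximal for the independence of $2^\lambda$ functions, even functions
with countable range, then it extends to an ultrafilter whose ultrapowers of
the random graph are $\lambda^+$-saturated. We give a short, self-contained
proof. Excellence is applied at the outset, to cut the parameters of a type
into pieces with disjoint graphs. Each piece is then colored by its own
independent function. No collision functions, supports, or multiplicative
refinements of types are needed.
\end{abstract}

\maketitle

\section{Introduction}

Keisler's order \cite{keisler} compares theories by asking which regular
ultrafilters saturate their ultrapowers. This note concerns one construction
of ultrafilters for the theory $\trg$ of the random graph. In
\S\ref{intro:order} we recall the setting and state the theorem. In
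\S\ref{intro:proof} we describe the proof and compare it with earlier ones.

\subsection{Keisler's order and the random graph} \label{intro:order}
A regular ultrafilter $\de_1$ on a set $I$ of size $\lambda$
\emph{saturates} a complete countable theory $T$ if $M^I/\de_1$ is
$\lambda^+$-saturated for all $M \models T$. Keisler's order puts $T_1$ below
$T_2$ if every regular ultrafilter saturating $T_2$ saturates $T_1$. The
first division in ZFC among the unstable theories came from the following
result.

\begin{thm-lit}[Malliaris and Shelah \cite{MS-line}]
If $\mu < \lambda \leq 2^\mu$, some regular ultrafilter on $\lambda$
saturates $\trg$ and saturates no theory which is non-simple or non-low.
\end{thm-lit}

That ultrafilter extends a filter $\de$ for which antichains of $\mcp(I)/\de$
have size at most $\mu$. The bound $\lambda \leq 2^\mu$ was used to saturate
$\trg$, and the same authors then showed that it can be dropped.

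\begin{thm-m}[Malliaris and Shelah \cite{MS}]
Let $\aleph_0 \leq \mu \leq \lambda = |I|$. Let $\de$ be a regular excellent
filter on $I$ which is maximal among the filters modulo which a given family
of $2^\lambda$ functions from $I$ to $\mu$ is independent. Then some
ultrafilter extending $\de$ saturates $\trg$.
\end{thm-m}

We reprove this, with the same hypotheses, as Theorem \ref{t:rg}.

\subsection{The proof and its antecedents} \label{intro:proof}
To realize a type of the random graph, one must color $\lambda$ given
functions with two prescribed colors by coloring their values, index by index.
If the functions had disjoint graphs, each could be colored by its own
independent function. The difficulty is that any two of them may agree on a
set which is positive modulo $\de$.

The proof in \cite{MS} tracks these agreements. To each parameter it attaches
a dense open set of conditions, a maximal antichain inside that set, and a
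collision function naming the least parameter equal to it on each condition.
From these it builds a refinement of the distribution of the type modulo
$\de$, and it invokes excellence at the end to obtain an exact multiplicative
refinement. The induction carries a support for all the sets chosen so far.

Here we remove the agreements before coloring. Take a maximal family of
restrictions of the parameters which pairwise agree only on null sets, and use
excellence to make their graphs disjoint (Claim \ref{c:pieces}). Any coloring
of these pieces is then a well-defined coloring of values. So there is no
compatibility to verify and nothing to repair afterwards. The induction also
becomes lighter, in two ways. First, one finite condition for each finite
intersection takes the place of supports. Second, a potential type is either
spoiled or realized the first time it is met. Hence we need no repetitions in
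the enumeration, no cofinality argument, and no steps deciding subsets of $I$.

The closest earlier work is \cite{MS} itself. From it we keep two ideas:
adding small families of sets to a fixed $\de$, and spending $\lambda$ fresh
functions on each type, one binary choice apiece. Recursion along an
independent family goes back to Kunen \cite{kunen} and Shelah
\cite[Chapter VI]{shelah}. The observations of \S\ref{s:prelim} are standard;
compare \cite[Claim 4.9]{MS-line}, where excellence is used to disjointify
subsets of $I$. The reduction of saturation of $\trg$ to a coloring problem is
also known \cite[Definition 4.2]{MS-hyper}. We prove all of these in the form
needed.

The later saturation arguments known to us treat wider classes of theories and
first transfer the problem to a complete Boolean algebra. Some use more
elaborate collision detection, as in \cite{ulrich-low}. Others construct the
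algebra along with the ultrafilter, so that $\de$ is not given in advance
\cite{MS-notsimple, MS-boolean, ulrich-amalg}. See \cite{malliaris} for a
survey.

\section{Preliminaries} \label{s:prelim}

This section defines the hypotheses of the theorem and draws out the
consequences we use. Throughout, $\aleph_0 \leq \mu \leq \lambda = |I|$ and
$\de$ is a proper filter on $I$.

\begin{conv}
A set $X \subseteq I$ is \emph{null} if $I \setminus X \in \de$, and
\emph{positive} otherwise. Functions are identified with their graphs. For
partial functions $k,k'$ on $I$, let $[k=k']$ be the set of $t$ at which both
are defined and $k(t)=k'(t)$.
\end{conv}

\begin{defn}
The filter $\de$ is \emph{regular} if there are $X_i \in \de$ $(i<\lambda)$
such that each $t \in I$ lies in $X_i$ for only finitely many $i$.
\end{defn}

\begin{defn}
Let $\gee \subseteq {}^I\mu$. A \emph{condition} is a function $f$ whose domain
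is a finite subset of $\gee$, with $f(g) \in \rn(g)$ for $g \in \dom(f)$. Put
\[ A_f = \{ t \in I : g(t) = f(g) \text{ for all } g \in \dom(f) \}. \]
The family $\gee$ is \emph{independent modulo $\de$} if every $A_f$ is positive.
\end{defn}

We use the $\Delta$-system lemma \cite[II.1.6]{kunen-book} in this form: given
finite sets $d_i$ $(i<\lambda^+)$, there are a finite $r$ and
$S \subseteq \lambda^+$ of size $\lambda^+$ with $d_i \cap d_j = r$ for all
distinct $i,j \in S$.

\begin{obs} \label{o:dense}
Suppose $\de$ is maximal among the filters modulo which $\gee$ is independent.
\begin{enumerate}
\item[(a)] For each positive $Y$ there is a condition $f$ with
$A_f \setminus Y$ null.
\item[(b)] A family of positive sets with pairwise null intersections has size
at most $\lambda$.
\end{enumerate}
\end{obs}

\begin{proof}
(a) If $Y \in \de$, take $f = \emptyset$. Otherwise $\de$ and $I \setminus Y$
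generate a proper filter strictly larger than $\de$. By maximality some $A_f$
is null modulo that filter, which means that $A_f \setminus Y$ is null modulo
$\de$.

(b) Given positive sets $Y_i$ $(i<\lambda^+)$, choose $f_i$ for $Y_i$ by (a),
and apply the $\Delta$-system lemma to the sets $\dom(f_i)$. There are at most
$\lambda$ functions from $r$ to $\mu$, so $f_i \cup f_j$ is a condition for
some $i \neq j$. Then $Y_i \cap Y_j$ contains the positive set
$A_{f_i \cup f_j}$ up to a null set.
\end{proof}

\begin{defn}[{\cite[Definition 4.6]{MS-line}}]
The filter $\de$ is \emph{excellent}, or $\lambda^+$-excellent, if for any sets
$X_u \subseteq I$ $(u \in [\lambda]^{<\aleph_0})$ there are
$X'_u \subseteq X_u$, with $X_u \setminus X'_u$ null, for which the following
holds. Whenever $u$ is finite and a Boolean term
$\sigma(x_v : v \subseteq u)$ takes a null value on every truncation of
$\langle X_v : v \subseteq u \rangle$, we have
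$\sigma(X'_v : v \subseteq u) = \emptyset$. Here the \emph{truncation} at
$w \subseteq u$ replaces $X_v$ by $\emptyset$ for each $v \not\subseteq w$.
\end{defn}

\begin{obs} \label{o:pairs}
If $\de$ is excellent and $N_{ij}$ $(i<j<\lambda)$ are null, then there are
$Z_i \in \de$ $(i<\lambda)$ with $Z_i \cap Z_j \cap N_{ij} = \emptyset$ for all
$i<j$.
\end{obs}

\begin{proof}
Let $X_{\{i,j\}} = I \setminus N_{ij}$, and let $X_u = I$ when $|u| \neq 2$.
The term $(x_{\{i\}} \cap x_{\{j\}}) \setminus x_{\{i,j\}}$ takes the value
$N_{ij}$ on the truncation at $\{i,j\}$, and $\emptyset$ on the other
truncations. So $X'_{\{i\}} \cap X'_{\{j\}} \subseteq X'_{\{i,j\}} \subseteq
I \setminus N_{ij}$. Take $Z_i = X'_{\{i\}}$.
\end{proof}

\section{Main Theorem}

\begin{theorem} \label{t:rg}
Let $\aleph_0 \leq \mu \leq \lambda = |I|$, and assume:
\begin{enumerate}
\item $\de$ is a regular excellent filter on $I$;
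\item $\gee \subseteq {}^I\mu$ has size $2^\lambda$;
\item $\gee$ is independent modulo $\de$;
\item $\de$ is maximal among the filters satisfying $(3)$.
\end{enumerate}
Then $\de$ extends to an ultrafilter $\de_1$ such that $M^I/\de_1$ is
$\lambda^+$-saturated for every $M \models \trg$.
\end{theorem}

These hypotheses are in force for the rest of the section.

\begin{rmk}
Excellence is used only in Step 3, through Observation \ref{o:pairs}.
Regularity and the random graph appear only in Step 5.
\end{rmk}

\step{1. Problems.}
A \emph{problem} is a function $\eta : H \to \{0,1\}$, where
$H \subseteq {}^I\omega$ and $|H| \leq \lambda$. A family
$\mca \subseteq \mcp(I)$ \emph{settles} $\eta$ if at least one of the following
holds:
\begin{enumerate}
\item[(i)] $[h=h'] \in \mca$ for some distinct $h,h' \in H$;
\item[(ii)] there is $c : I \times \omega \to \{0,1\}$ such that, for every
$h \in H$, the set
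\[ B_h = \{ t \in I : c(t,h(t)) = \eta(h) \} \]
belongs to $\mca$.
\end{enumerate}
Call $\mca$ \emph{centered} if every intersection of finitely many of its
members is positive. The empty intersection is $I$.

\step{2. The inductive step.}
The following will be proved in Steps 3 and 4.

\begin{claim} \label{c:step}
Let $\mca$ be centered, with $|\mca| < 2^\lambda$, and let
$\eta : H \to \{0,1\}$ be a problem. By adding at most $\lambda$ sets to $\mca$
one can obtain a centered family which settles $\eta$.
\end{claim}

\step{3. Disjoint pieces.}

\begin{claim} \label{c:pieces}
Let $H \subseteq {}^I\omega$, $|H| \leq \lambda$. There is a family $K$ of at
most $\lambda$ pairwise disjoint subsets of $I \times \omega$ with this
property: for every positive $Y$ and finite $u \subseteq H$, there are a
positive $Y' \subseteq Y$ and $k_h \in K$ $(h \in u)$ such that
$h \rstr Y' \subseteq k_h$ for all $h \in u$.
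\end{claim}

\begin{proof}
Consider the functions $h \rstr X$ with $h \in H$ and $X$ positive. By Zorn's
lemma, let $K_0$ be a maximal family of such functions with $[k=k']$ null for
all distinct $k,k' \in K_0$. Distinct members of $K_0$ which are restrictions
of the same $h$ have domains with null intersection. Hence
$|K_0| \leq \lambda$, by Observation \ref{o:dense}(b). Observation
\ref{o:pairs} now gives $Z_k \in \de$ with
$Z_k \cap Z_{k'} \cap [k=k'] = \emptyset$ for distinct $k,k' \in K_0$. So the
members of
\[ K = \{ k \rstr Z_k : k \in K_0 \} \]
are pairwise disjoint.

Let $Y$ be positive and $h \in H$. By maximality, $h \rstr Y$ agrees with some
$k \in K_0$ on a positive set. Then $Y' = Y \cap [h=k] \cap Z_k$ is positive
and $h \rstr Y' \subseteq k \rstr Z_k$. For finite $u$, shrink $Y$ in this way
once for each $h \in u$.
\end{proof}

\step{4. Proof of Claim \ref{c:step}.}
If $\mca \cup \{ [h=h'] \}$ is centered for some distinct $h,h' \in H$, we are
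done. So assume that each such $[h=h']$ meets some finite intersection of
members of $\mca$ in a null set. Take $K$ from Claim \ref{c:pieces}.

Consider a pair $(Y,u)$, where $Y$ is a finite intersection of members of
$\mca$ and $u \subseteq H$ is finite. Intersect $Y$ with finitely many more
members of $\mca$ and discard a null set, so as to obtain a positive set on
which the functions in $u$ take pairwise distinct values at every point.
Applying Claim \ref{c:pieces} to this set, fix a positive $Y' \subseteq Y$ and
$k_h \in K$ with
\[ h \rstr Y' \subseteq k_h \qquad (h \in u). \]
The $k_h$ are distinct, since at any point of $Y'$ they take distinct values.
By Observation \ref{o:dense}(a), fix a condition $f_{Y,u}$ such that
$A_{f_{Y,u}} \setminus Y'$ is null.

There are at most $|\mca| + \lambda < 2^\lambda$ pairs $(Y,u)$, and at most
$\mu$ members of $\gee$ are constant. So we can choose distinct nonconstant
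functions $g_k \in \gee$ $(k \in K)$, none of them in the domain of any
$f_{Y,u}$. As the members of $K$ are disjoint, we may define
\[
c(t,n) =
\begin{cases}
1 & \text{if $(t,n) \in k$ for some $k \in K$ with $g_k(t) > \min \rn(g_k)$,}\\
0 & \text{otherwise,}
\end{cases}
\]
and then, for $(t,n) \in k$, the color $c(t,n)$ depends only on $g_k(t)$. Both
colors are obtained from suitable values of $g_k$.

It remains to see that $\mca \cup \{ B_h : h \in H \}$ is centered. Given
$(Y,u)$, let $Y'$ and $k_h$ be as fixed above. Extend $f_{Y,u}$ to a condition
$f$ by assigning to each $g_{k_h}$ $(h \in u)$ a value which gives the color
$\eta(h)$. This is possible because these functions are distinct and lie
outside $\dom(f_{Y,u})$. For $t \in Y'$ and $h \in u$ we have
$(t,h(t)) \in k_h$, so
\[ A_f \cap Y' \;\subseteq\; Y \cap \bigcap_{h \in u} B_h . \]
The left side is positive, as $A_f$ is positive and $A_f \setminus Y'$ is
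null. \qed

\step{5. Realizing types.}
Recall that $\trg$ eliminates quantifiers. Recall also its extension axioms:
if $M \models \trg$ and $S \subseteq M$ is finite, then every subset of $S$ is
the set of neighbors in $S$ of some vertex of $M \setminus S$.

\begin{claim} \label{c:types}
If $\de_1$ is a regular ultrafilter on $I$ which settles every problem, then
$M^I/\de_1$ is $\lambda^+$-saturated for every $M \models \trg$.
\end{claim}

\begin{proof}
Let $p(x)$ be a complete type over $C \subseteq M^I/\de_1$, where
$|C| \leq \lambda$. We may assume that $p$ contains $x \neq a$ for all
$a \in C$. It is then determined by which of the formulas $xRa$ it contains.

Identify each $a \in C$ with a representative in ${}^IM$. By regularity choose
$X_a \in \de_1$ so that each set $S_t = \{ a(t) : a \in C,\ t \in X_a \}$ is
finite. Let $\pi_t : M \to \omega$ be injective on $S_t$, and put
$h_a(t) = \pi_t(a(t))$. For $t \in X_a \cap X_{a'}$, the equality
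$h_a(t) = h_{a'}(t)$ implies $a(t) = a'(t)$. Thus
$[h_a = h_{a'}] \notin \de_1$ whenever $a \neq a'$.

Define a problem on $\{ h_a : a \in C \}$ by setting $\eta(h_a) = 1$ if and
only if $xRa \in p$. Alternative (i) fails for $\de_1$, so some $c$ satisfies
(ii). For each $t$ choose $b(t) \in M \setminus S_t$ adjacent to exactly those
$m \in S_t$ with $c(t,\pi_t(m)) = 1$. For all $t$ in
$X_a \cap B_{h_a} \in \de_1$, we have $b(t) \neq a(t)$, and $b(t) \, R \, a(t)$
holds if and only if $\eta(h_a) = 1$. By \L o\'s's theorem, $b/\de_1$
realizes $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rg}]
There are $(2^\lambda)^\lambda = 2^\lambda$ problems; list them as
$\langle \eta_\alpha : \alpha < 2^\lambda \rangle$. Define an increasing chain
of centered families $\mca_\alpha$ $(\alpha \leq 2^\lambda)$ with
$|\mca_\alpha| \leq |\alpha| + \lambda$. Start with $\mca_0 = \emptyset$ and
take unions at limits. For $\alpha < 2^\lambda$ we have
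$|\mca_\alpha| < 2^\lambda$, so Claim \ref{c:step} provides $\mca_{\alpha+1}$
settling $\eta_\alpha$.

Since $\mca_{2^\lambda}$ is centered, some ultrafilter $\de_1$ contains
$\de \cup \mca_{2^\lambda}$. It is regular because $\de$ is, and it settles
every problem. Now apply Claim \ref{c:types}.
\end{proof}

\section*{Appendix}

This appendix is not used in the proof. Hypothesis (2) is part of the Main
Theorem of \cite{MS}, but it is left implicit in the restatement given there as
Theorem 3.2. We check that it cannot simply be deleted.

Let $\lambda \geq 2^{\aleph_0}$ and $\mu = \aleph_0$. By the existence theorem
of \cite{MS-line}, every complete $\lambda^+$-c.c.\ Boolean algebra of size at
most $2^\lambda$ is isomorphic to $\mcp(I)/\de$ for some regular excellent
$\de$. Apply this to the completion of the poset of finite partial functions
from $\omega$ to $\omega$, and lift the canonical partitions of that algebra to
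partitions of $I$. We obtain a countable $\gee \subseteq {}^I\omega$ for which
the sets $A_f$ are positive and dense modulo $\de$. So (1), (3) and (4) hold.

Let $\de_1 \supseteq \de$ be any ultrafilter, and let $M \models \trg$ be
countable. The quotient is atomless and c.c.c., so $I$ has a partition into
sets $I_n \notin \de_1$ $(n<\omega)$ which form a maximal antichain modulo
$\de$. The functions $h : I \to M$ which are constant on each $I_n$ represent a
set $C \subseteq M^I/\de_1$ of size $2^{\aleph_0}$. For $b \in {}^IM$, the
classes modulo $\de$ of the sets $\{ t : b(t) \, R \, m \}$ $(m \in M)$
determine the class of $\{ t : b(t) \, R \, h(t) \}$ for each such $h$: they do
so on each $I_n$, and hence on $I$. As $|\mcp(I)/\de| = 2^{\aleph_0}$, at most
$2^{\aleph_0}$ of the $2^{2^{\aleph_0}}$ nonalgebraic types over $C$ are
realized. So $\de_1$ does not saturate $\trg$.

\end{document}
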